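\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[height=22cm, width=16.5cm, hmarginratio={1:1}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\no}[1]{\mathopen{:}\,#1\,\mathclose{:}}

\begin{document}

\title{A short proof of the Hodge-BGW correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hodge-BGW correspondence of Yang and Zhang.
The Virasoro constraints of the generalized Br\'ezin--Gross--Witten (BGW) model are obtained
all at once from the residue theorem, and the Bernoulli normalization is read off from the
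one-point correlators by polynomial interpolation.
\end{abstract}

\maketitle

\section{Introduction and statement of the theorem}

The purpose of this paper is to give a short proof of the {\it Hodge-BGW correspondence},
a theorem of Yang and Zhang~\cite{YZ} that identifies a generating series of cubic Hodge
integrals with the generalized BGW partition function. We start by defining the two sides.

On the moduli space $\overline{\mathcal M}_{g,n}$ of stable curves, let $\psi_1,\dots,\psi_n$
be the cotangent line classes and let $\Lambda(z)=\sum_{j=0}^g\lambda_jz^j$ be the Chern
polynomial of the Hodge bundle. The {\it Hodge free energy} is
\begin{equation}\label{defH}
\cH(\bt;\e)=\sum_{g\ge0}\e^{2g-2}\,\cH_g(\bt)
=\sum_{2g-2+n>0}\frac{\e^{2g-2}}{n!}\int_{\overline{\mathcal M}_{g,n}}
\Lambda(-1)^2\Lambda\bigl(\tfrac12\bigr)\prod_{p=1}^n\,\sum_{i\ge0}t_i\psi_p^i\,,
\end{equation}
and the {\it Hodge partition function} is $Z_{\rm H}=e^{\cH}$.

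The other side is the partition function $Z_{\rm gBGW}(N,\bT;\hbar)$, $\bT=(T_1,T_3,\dots)$,
of Mironov, Morozov and Semenoff~\cite{MMS}, normalized to be $1$ at $\bT=\bz$.
The equations that characterize it are recalled in Section~\ref{secBGW}.
In terms of Alexandrov's variable $x=N\hbar\sqrt{-2}$ \cite{A1}, put
\[
\tau(x,\bT;\hbar)=Z_{\rm gBGW}\Bigl(\frac{x}{\hbar\sqrt{-2}},\bT;\hbar\Bigr),\qquad
Z(x,\bT;\hbar)=e^{B(x,\hbar)}\,\tau(x,\bT;\hbar),
\]
where, with $B_k$ the Bernoulli numbers,
\begin{equation}\label{defB}
B(x,\hbar)=\frac1{\hbar^2}\Bigl(\frac{x^2}4\log\Bigl(-\frac x2\Bigr)-\frac{3x^2}8\Bigr)
+\frac1{12}\log\Bigl(-\frac x2\Bigr)
+\sum_{g\ge2}\frac{\hbar^{2g-2}}{x^{2g-2}}\,\frac{(-1)^g\,2^{g-1}B_{2g}}{2g\,(2g-2)}\,.
\end{equation}
Functions of $x$ are always expanded in powers of $x+2$. We use the abbreviations
\[
\tilde t_i=t_i-\delta_{i,1},\qquad \wT_{2a+1}=T_{2a+1}-\delta_{a,0},\qquad z_a=a+\tfrac12\,.
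\]

\begin{theorem}[Hodge-BGW correspondence~\cite{YZ}]\label{main}
Define
\begin{align}
t_i(x,\bT)&=\delta_{i,1}+\delta_{i,0}\,x-2\sum_{a\ge0}(-z_a)^i\,\frac{\wT_{2a+1}}{a!}\,,
\qquad i\ge0,\label{subst}\\
A(x,\bT)&=\frac12\sum_{a,b\ge0}\frac{\wT_{2a+1}\wT_{2b+1}}{a!\,b!\,(a+b+1)}
-\sum_{b\ge0}\frac{x\,\wT_{2b+1}}{b!\,(2b+1)}\,.\label{defA}
\end{align}
Then, in $\CC((\hbar^2))[[x+2]][[\bT]]$,
\begin{equation}\label{mainid}
e^{A(x,\bT)/\hbar^2}\,Z_{\rm H}\bigl(\bt(x,\bT);\hbar\sqrt{-4}\bigr)=Z(x,\bT;\hbar).
\end{equation}
\end{theorem}

\noindent
Both $A/\hbar^2$ and $B$ contain the term $-3/(2\hbar^2)$. The corresponding common factor
is understood to be dropped from the exponentials, here and below.

The proof in~\cite{YZ} is modelled on that of the Hodge-GUE correspondence by Dubrovin, Liu,
Yang and Zhang~\cite{DLYZ}, and it has two parts. First, three Virasoro operators
annihilating~$Z_{\rm H}$ are written out in coordinates and matched one at a time with the
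BGW operators $L_0,L_1,L_2$; the commutation relations take care of the others. This
gives~\eqref{mainid} up to a factor depending on $x$ and~$\hbar$. Second, that factor is
computed from closed formulas in genus $0$ and~$1$ and from the Hodge-FVH
correspondence~\cite{LYZZ1,LYZZ2}, which is a substantial theorem in its own right.
Another route goes through the Witten--Kontsevich partition function: one combines the
Hodge-WK correspondence~\cite{A2,YZag} with the relation between the Witten--Kontsevich and
generalized BGW partition functions~\cite{AC,XY} (see also~\cite{AN}).

The proof given here uses none of these correspondences and no closed formulas in low genus.
Both parts come from a single series,
\[
Y(z)=\sum_{i\ge0}\frac{\tilde t_i}{z^{i+1}}-\e^2\sum_{i\ge0}(-z)^i\,\frac{\p\cH}{\p t_i}\,.
\]
After the substitution~\eqref{subst}, its coefficients are rational functions of~$z$.
Up to simple factors, its residue at $-z_a$ is $\wT_{2a+1}$, and its value at $z_a$ is the
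$T_{2a+1}$-derivative of the logarithm of the left-hand side of~\eqref{mainid}. The residue
theorem then gives the constraint $L_m$ for every~$m$. The $x$-derivative is encoded in
$Y(z)$ at $z=0$, that is, at ``$a=-\frac12$''. So the missing factor is found by
interpolating the one-point BGW correlators, which are elementary products.

Several ingredients are due to others. Proposition~\ref{propH} below is the form of the
Virasoro constraints for $Z_{\rm H}$ obtained in~\cite{DLYZ} (see also~\cite{LYZZ1,YZ}) from
ideas of Givental~\cite{G} and J.~Zhou; we derive it from one commutator. That the values and
residues of its rational kernel give the coefficients of Virasoro operators was observed
in~\cite{LYZZ1}, where the matching is again done in coordinates for $m=0,1,2$.
Lemmas~\ref{lemunique} and~\ref{lemone} are known~\cite{A1,BR}, and we include their proofs.
Interpolation based on the polynomiality of Hodge integrals is a familiar device; see for
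example~\cite{OP}. Our contribution is the residue argument of Proposition~\ref{propV} and the
computation of the normalization in Proposition~\ref{propR}.

Section~\ref{secreview} states the classical facts that we assume, namely
\eqref{WK}, \eqref{FP}, \eqref{dilaton}, \eqref{viraBGW} and~\eqref{lenard}, and draws some
first consequences. Theorem~\ref{main} is proved in Section~\ref{secproof}.

\section{Review of the two partition functions}\label{secreview}

Write $(y)_k=y(y+1)\cdots(y+k-1)$, and for $a,b\ge0$ put
\begin{equation}\label{beta}
\beta_{ab}=\frac{(2a+1)!!\,(2b+1)!!}{2^{a+b+2}}
=\bigl(\tfrac12\bigr)_{a+1}\bigl(\tfrac12\bigr)_{b+1}=(-1)^{a+1}(-z_a)_{a+b+2}\,.
\end{equation}

\subsection{Cubic Hodge integrals}
Let $Z_{\rm WK}$ be defined like $Z_{\rm H}$, but without the $\Lambda$-classes, and write
$\p_i=\p/\p t_i$. The Witten--Kontsevich theorem~\cite{W,K}, in the form given in~\cite{DVV},
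says that $L_k^{\rm WK}Z_{\rm WK}=0$ for $k\ge-1$, where
\begin{equation}\label{WK}
L_k^{\rm WK}=\sum_{i\ge\max(0,-k)}\bigl(i+\tfrac12\bigr)_{k+1}\,\tilde t_i\,\p_{i+k}
+\frac{\e^2}2\sum_{i+j=k-1}\beta_{ij}\,\p_i\p_j
+\frac{t_0^2}{2\e^2}\,\delta_{k,-1}+\frac{\delta_{k,0}}{16}\,.
\end{equation}
Mumford's formula~\cite{Mum}, in the form given by Faber and Pandharipande~\cite{FP}, says that
\begin{equation}\label{FP}
Z_{\rm H}=e^GZ_{\rm WK},\qquad G=\sum_{j\ge1}\gamma_jD_j,\qquad
\gamma_j=\frac{(2^{-2j}-1)B_{2j}}{j\,(2j-1)}\,,
\end{equation}
where
\[
D_j=-\sum_{i\ge0}\tilde t_i\,\p_{i+2j-1}+\frac{\e^2}2\sum_{i=0}^{2j-2}(-1)^i\,\p_i\p_{2j-2-i}\,.
\]
We will also use the dilaton equation
\begin{equation}\label{dilaton}
\sum_{i\ge0}\tilde t_i\,\p_i\cH_g=(2-2g)\,\cH_g,\qquad g\ge2.
\end{equation}

It is convenient to collect variables and derivatives into one series. Put $J_i=\tilde t_i$
and $J_{-i-1}=(-1)^{i+1}\e^2\p_i$ for $i\ge0$, and
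\[
J(z)=\sum_{n\in\ZZ}J_n\,z^{-n-1}=\sum_{i\ge0}\frac{\tilde t_i}{z^{i+1}}-\e^2\,\nabla(z),
\qquad \nabla(z)=\sum_{i\ge0}(-z)^i\,\p_i\,.
\]
Colons will denote normal ordering, which places derivatives on the right. Then
\begin{gather}
L_k^{\rm WK}=-\frac1{2\e^2}\sum_{n\in\ZZ}(-1)^{n+k}\bigl(n+\tfrac12\bigr)_{k+1}
\no{J_{-n-k-1}J_n}+\frac{\delta_{k,0}}{16}\,,\label{LJ}\\
[D_j,J_n]=-J_{n-2j+1}\,.\label{DJ}
\end{gather}
Indeed, the summand in~\eqref{LJ} is invariant under $n\mapsto-n-k-1$, and the terms with
one, two and no derivatives give the first three terms of~\eqref{WK}; for the second,
use~\eqref{beta}. Formula~\eqref{DJ} is immediate in each of the ranges $n<0$,
$0\le n\le 2j-2$ and $n\ge2j-1$.

Let $\phi(z)=\sum_{j\ge1}\gamma_jz^{1-2j}=-\frac1{8z}+\cdots$. By Stirling's formula, $\phi(z)$
is the asymptotic expansion of $\log\bigl(\Gamma(z+\frac12)/(\sqrt z\,\Gamma(z))\bigr)$ as
$z\to+\infty$. Hence, for each integer $m\ge0$, we have in $\CC((z^{-1}))$
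\begin{equation}\label{rho}
\sqrt{z(z+m)}\;e^{\phi(z)-\phi(z+m)}=\frac{(z)_{m+1}}{(z+\frac12)_m}=:\rho_m(z).
\end{equation}

A grading controls all the infinite sums that will occur. Give $t_i$ the {\it weight} $1-i$
and $\e^2$ the weight~$3$. Since $\dim\overline{\mathcal M}_{g,n}=3g-3+n$, the series
$\log Z_{\rm WK}$ and $\cH$ contain only monomials of nonnegative weight. In particular,
\begin{equation}\label{finite}
\e^2\cH\in\CC[t_2,t_3,\dots][[t_0,t_1,\e^2]].
\end{equation}
Our operators act on series in $\bt$ and $\e^{\pm2}$ whose weights are bounded below.
As $J_n$ has weight $1-n$, any sum $\sum c_{n'n}\no{J_{n'}J_n}$ with $c_{n'n}\in\CC$ and
$n'+n$ bounded above acts on such series, each coefficient of the result being a finite sum.
The operator $G$ strictly raises weights, so $e^{\pm G}$ and $e^{{\rm ad}\,G}$ are defined too.

\subsection{Generalized BGW correlators}\label{secBGW}
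The series $\tau\in\CC[x,\hbar^{\pm2}][[\bT]]$ has two standard
properties~\cite{MMS,A1,BR}. First, $L_m\tau=0$ for all $m\ge0$, where
\begin{equation}\label{viraBGW}
L_m=\sum_{a\ge0}(z_a)_{m+1}\,\wT_{2a+1}\frac{\p}{\p T_{2a+2m+1}}
+\frac{\hbar^2}2\sum_{a+b=m-1}\beta_{ab}\,\frac{\p^2}{\p T_{2a+1}\p T_{2b+1}}
+\Bigl(\frac1{16}+\frac{x^2}{8\hbar^2}\Bigr)\delta_{m,0}\,.
\end{equation}
Second, $\tau$ is a tau-function of the KdV hierarchy. We need this only in the form of the
Lenard recursion: if $f_a=\hbar^2\,\p\log\tau/\p T_{2a+1}$ and $\Omega_a=f_a'$, where the prime
denotes $\p/\p T_1$, then
\begin{equation}\label{lenard}
(2a+1)\,\Omega_a'=2\,\Omega_0\,\Omega_{a-1}'+\Omega_0'\,\Omega_{a-1}
+\frac{\hbar^2}4\,\Omega_{a-1}''',\qquad a\ge1.
\end{equation}

\begin{lemma}[\cite{A1}]\label{lemunique}
If $S\in\CC((\hbar^2))[[x+2]][[\bT]]$ and $L_mS=0$ for all $m\ge0$, then
$S=S|_{\bT=\bz}\cdot\tau$.
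\end{lemma}

\begin{proof}
Set $\deg T_{2a+1}=2a+1$. Apart from the term $-(\frac12)_{m+1}\,\p/\p T_{2m+1}$, the operator
$L_m$ is homogeneous of degree $-2m$. So the lowest-degree part of a nonzero solution is killed
by every $\p/\p T_{2m+1}$, and must have degree~$0$. The solution $S-S|_{\bT=\bz}\cdot\tau$ has
no part of degree~$0$, and therefore vanishes.
\end{proof}

\begin{lemma}[\cite{BR}]\label{lemone}
For $a\ge0$,
\begin{equation}\label{onepoint}
f_a|_{\bT=\bz}=\frac1{(2a+1)\,(a+1)!}\,\prod_{j=0}^a\frac{x^2+2\hbar^2z_j^2}4\,.
\end{equation}
\end{lemma}

\begin{proof}
Restrict the equation $\tau^{-1}L_0\tau=0$ and its $T_{2a+1}$-derivative to $T_3=T_5=\dots=0$.
This gives $(1-T_1)f_0=\frac{x^2}4+\frac{\hbar^2}8$ and $(1-T_1)f_a'=(2a+1)f_a$. Thus on this
line $\Omega_a=c_a(1-T_1)^{-2a-2}$, where $c_a=(2a+1)f_a|_{\bT=\bz}$ and
$c_0=\frac{x^2}4+\frac{\hbar^2}8$. Inserting this into~\eqref{lenard} and dividing by
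$2(2a+1)$, we get
\[
(a+1)\,c_a=\Bigl(c_0+\frac{\hbar^2}2\,a(a+1)\Bigr)c_{a-1}
=\frac{x^2+2\hbar^2z_a^2}4\,c_{a-1}\,,
\]
and \eqref{onepoint} follows by induction.
\end{proof}

\section{Proof of the correspondence}\label{secproof}

For an integer $m\ge0$ and a series $\rho\in z\,\CC[[z^{-1}]]$, define the operator
\[
Q_m[\rho]=[z^{-1}]\;\rho(z)\,\no{J(-z)\,J(z+m)}\,,
\]
where $[z^{-1}]$ takes the coefficient of $z^{-1}$ in the expansion at $z=\infty$.
It has the form $\sum_{n'+n\le0}c_{n'n}\no{J_{n'}J_n}$, and $c_{00}=-[z^1]\rho$.

\begin{prop}[cf.~\cite{DLYZ}]\label{propH}
For every $m\ge0$,
\begin{equation}\label{QH}
Q_m[\rho_m]\,Z_{\rm H}=-\frac{(m+1)\,\e^2}8\,Z_{\rm H}\,.
\end{equation}
\end{prop}

\begin{proof}
Let $\sigma=\sqrt{z(z+m)}$. The binomial expansion of $(z+m)^{-n-1/2}$ and~\eqref{LJ} give
\[
Q_m[\sigma]=-2\e^2\sum_{k\ge-1}\frac{(-m)^{k+1}}{(k+1)!}
\Bigl(L_k^{\rm WK}-\frac{\delta_{k,0}}{16}\Bigr),
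\qquad\text{so}\qquad Q_m[\sigma]\,Z_{\rm WK}=-\frac{m\,\e^2}8\,Z_{\rm WK}\,.
\]
By~\eqref{DJ}, $[G,J(z)]=-\phi(z)J(z)$. Commuting $G$ with a normally ordered product
$J_{n'}J_n$ with $n<0$ again gives normally ordered products. The only other term of
$Q_m[\rho]$ is $c_{00}t_0^2$, and putting $[G,t_0^2]$ in normal order produces the constant
$\gamma_1\e^2=-\e^2/8$. Since $\phi$ is odd, it follows that
\[
\bigl[G,Q_m[\rho]\bigr]=Q_m\bigl[(\phi(z)-\phi(z+m))\,\rho\bigr]+\frac{\e^2}8\,[z^1]\rho\,.
\]
As $\phi(z)-\phi(z+m)=O(z^{-2})$, the iterated commutators produce no further constants.
Summing them and using~\eqref{rho}, we find $e^GQ_m[\sigma]e^{-G}=Q_m[\rho_m]+\e^2/8$.
Now apply both sides to $Z_{\rm H}=e^GZ_{\rm WK}$.
\end{proof}

Next we rewrite~\eqref{QH} in terms of the series
\[
Y(z)=\frac{J(z)Z_{\rm H}}{Z_{\rm H}}\,,\qquad
K(z,w)=\frac{\no{J(z)J(w)}Z_{\rm H}}{Z_{\rm H}}=Y(z)Y(w)+\e^4\,\nabla(z)\nabla(w)\cH\,.
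\]
{\it From now on, $\cH$ and its derivatives, as well as $Y$ and $K$, are evaluated at
$\bt=\bt(x,\bT)$ and $\e^2=-4\hbar^2$.} Both $t_0(x,\bT)$ and $t_1(x,\bT)$ vanish at $x=-2$,
$\bT=\bz$. So by~\eqref{finite} the substitution is well defined, and only finitely many of the
derivatives $\p_i\cH$, $\p_i\p_j\cH$ contribute up to any given order in $x+2$, $\bT$,
$\hbar^2$. In particular the substitution can be made term by term in~\eqref{QH} divided
by~$Z_{\rm H}$, which gives
\begin{equation}\label{resinf}
[z^{-1}]\;\rho_m(z)\,K(-z,z+m)=\frac{(m+1)\,\hbar^2}2\,.
\end{equation}

Statements about the dependence on $z$ and $w$ will refer to the coefficient of each monomial
in $x+2$, $\bT$, $\hbar^{\pm2}$. In this sense $\nabla(z)\cH$ and $\nabla(z)\nabla(w)\cH$ are
{\it polynomials}. Summing geometric series, we see that $Y$ is the expansion at $z=\infty$ of
the rational function
\begin{equation}\label{Y}
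Y(z)=\frac xz-2\sum_{b\ge0}\frac{\wT_{2b+1}}{b!\,(z+z_b)}+4\hbar^2\,\nabla(z)\cH\,.
\end{equation}
Let $F=A/\hbar^2+\cH$ be the logarithm of the left-hand side of~\eqref{mainid}, and write
$F_a=\p F/\p T_{2a+1}$, $F_{ab}=\p F_a/\p T_{2b+1}$. On functions of $\bt(x,\bT)$, the chain
rule reads
\begin{equation}\label{chain}
\frac{\p}{\p T_{2a+1}}=-\frac2{a!}\,\nabla(z_a),\qquad \frac{\p}{\p x}=\nabla(0).
\end{equation}
Since $z_a+z_b=a+b+1$, the first two terms of~\eqref{Y} at $z=z_a$ add up to
$-2\,a!\,\p A/\p T_{2a+1}$. Therefore
\begin{equation}\label{values}
Y(z_a)=-2\hbar^2\,a!\,F_a\,,\qquad
K(z_a,z_b)=4\hbar^4\,a!\,b!\,(F_aF_b+F_{ab})-\frac{4\hbar^2}{a+b+1}\,.
\end{equation}

\begin{prop}\label{propV}
For every $m\ge0$ we have $L_m\,e^F=0$.
\end{prop}

\begin{proof}
The left-hand side of~\eqref{resinf} is the sum of the residues at the finite poles of the
rational one-form
\[
\omega=\rho_m(z)\,K(-z,z+m)\,dz,\qquad
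\rho_m(z)=\frac{z(z+1)\cdots(z+m)}{(z+z_0)\cdots(z+z_{m-1})}\,.
\]
This form is invariant under $z\mapsto-m-z$, because $K$ is symmetric and
$\rho_m(-m-z)=-\rho_m(z)$. Its possible finite poles fall into three disjoint groups, and
\eqref{Y} and~\eqref{values} give the residues.

\smallskip
(i) {\it The points $z_a$ and $-m-z_a$, $a\ge0$.} At $z=z_a$ the factor $Y(-z)$ has a simple
pole with residue $2\wT_{2a+1}/a!$. Moreover $\rho_m(z_a)=(z_a)_{m+1}\,a!/(a+m)!$ and
$Y(z_a+m)=-2\hbar^2(a+m)!\,F_{a+m}$. So each of the two points contributes
\[
-4\hbar^2\,(z_a)_{m+1}\,\wT_{2a+1}\,F_{a+m}\,.
\]

(ii) {\it The points $-z_a$, $0\le a<m$.} Put $b=m-1-a$. At such a point
$(-z,z+m)=(z_a,z_b)$, and by~\eqref{beta} the function $\rho_m$ has a simple pole with residue
$-\beta_{ab}/(a!\,b!)$. The contribution is
\[
-4\hbar^4\,\beta_{ab}\,(F_aF_b+F_{ab})+\frac{4\hbar^2}m\,\frac{\beta_{ab}}{a!\,b!}\,.
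\]
For $m\ge1$ the last terms add up to $(m+1)\hbar^2/2$, since
\[
\sum_{a+b=m-1}\frac{\beta_{ab}}{a!\,b!}
=[y^{m-1}]\Bigl(\tfrac12(1-y)^{-3/2}\Bigr)^2=\frac{m(m+1)}8\,.
\]

(iii) {\it The points $0$ and $-m$.} For $m\ge1$ the simple poles of $Y(-z)$ and $Y(z+m)$ are
cancelled by zeros of~$\rho_m$. For $m=0$ we have $\rho_0=z$, and the residue at $0$ is
\[
-x^2=-8\hbar^2\Bigl(\frac1{16}+\frac{x^2}{8\hbar^2}\Bigr)+\frac{\hbar^2}2\,.
\]

Comparing with~\eqref{viraBGW}, we see that for every $m\ge0$ the sum of the residues is
\[
-8\hbar^2\,e^{-F}L_m\,e^F+\frac{(m+1)\,\hbar^2}2\,.
\]
By~\eqref{resinf}, the first term vanishes.
\end{proof}

Lemma~\ref{lemunique} now shows that
\begin{equation}\label{FR}
F=R+\log\tau,\qquad\text{where}\quad R=F|_{\bT=\bz}=\sum_{g\ge0}\hbar^{2g-2}R_g(x).
\end{equation}

\begin{prop}\label{propR}
We have $\p_xR=\p_xB$.
\end{prop}

\begin{proof}
By~\eqref{Y}, the series
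\[
P(z):=z(2z+1)\,Y(z)|_{\bT=\bz}=(2z+1)\,x+4z+4\hbar^2\,z(2z+1)\,\nabla(z)\cH|_{\bT=\bz}
\]
lies in $\CC[z][[x+2,\hbar^2]]$. Put $\eta=-2\hbar^2/x^2$. From \eqref{values}, \eqref{FR} and
Lemma~\ref{lemone} we get
\[
P(z_a)=x\,\Bigl(-\frac x2\Bigr)^{2z_a}\prod_{j=0}^a\bigl(1-\eta\,z_j^2\bigr),\qquad a\ge0.
\]
The Bernoulli polynomials satisfy $B_{2k+1}(y+1)-B_{2k+1}(y)=(2k+1)\,y^{2k}$ and
$B_{2k+1}(\frac12)=0$, so that $\sum_{j=0}^az_j^{2k}=B_{2k+1}(z_a+1)/(2k+1)$. Hence the equality
\begin{equation}\label{P}
P(z)=x\,\exp\biggl(2z\log\Bigl(-\frac x2\Bigr)
-\sum_{k\ge1}\frac{B_{2k+1}(z+1)}{k\,(2k+1)}\,\eta^k\biggr)
\end{equation}
holds at $z=z_0,z_1,z_2,\dots$. Its right-hand side also lies in $\CC[z][[x+2,\hbar^2]]$,
because $\log(-x/2)$ and $\eta$ have no constant term. Polynomials that agree at infinitely
many points are equal, so \eqref{P} holds identically in~$z$.

Now compare the coefficients of $z^1$. On the left use $\nabla(0)=\p_x$ and
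$A(x,\bz)=x+\frac12$, and on the right use $B_{2k+1}(z+1)=(2k+1)B_{2k}\,z+O(z^2)$ for $k\ge1$.
The result is
\[
2x+4\hbar^2\,\p_xR=2x\log\Bigl(-\frac x2\Bigr)
-x\sum_{k\ge1}\frac{B_{2k}}k\Bigl(-\frac{2\hbar^2}{x^2}\Bigr)^k.
\]
By~\eqref{defB}, the right-hand side equals $2x+4\hbar^2\,\p_xB$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By~\eqref{FR} we have to show that $R=B$, and by Proposition~\ref{propR} we know that
$R-B=\sum_{g\ge0}r_g\,\hbar^{2g-2}$ with $r_g\in\CC$.

For $g=0,1$, set $x=-2$ and $\bT=\bz$. Then $t_0=t_1=0$, so $\cH_0=\cH_1=0$ for dimension
reasons. Thus $R_0(-2)=A(-2,\bz)=-\frac32$ and $R_1(-2)=0$. These values agree
with~\eqref{defB}, so $r_0=r_1=0$.

For $g\ge2$, note that by \eqref{subst} and~\eqref{chain} the operator
$\sum_i\tilde t_i\,\p_i$ becomes $x\,\p_x-\p/\p T_1$ at $\bT=\bz$. By \eqref{FR}
and~\eqref{onepoint}, the derivative $\p F/\p T_1|_{\bT=\bz}=\frac{x^2}{4\hbar^2}+\frac18$ has
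no part of genus $g\ge2$. So the dilaton equation~\eqref{dilaton} gives
$x\,\p_xR_g=(2-2g)R_g$. The genus $g$ part of $B$ is a multiple of $x^{2-2g}$ and satisfies the
same equation. Hence $(2-2g)\,r_g=0$, and $R=B$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A1} A.~Alexandrov, Cut-and-join description of generalized Brezin--Gross--Witten model.
Adv. Theor. Math. Phys. {\bf 22} (2018), 1347--1399.

\bibitem{A2} A.~Alexandrov, KP integrability of triple Hodge integrals. III. Cut-and-join
description, KdV reduction, and topological recursions. arXiv:2108.10023.

\bibitem{AN} A.~Alexandrov, P.~Norbury, Super volumes and KdV tau functions. arXiv:2412.17272.

\bibitem{AC} J.~Ambj{\o}rn, L.~Chekhov, The NBI matrix model of IIB superstrings.
J. High Energy Phys. 1998, no.~12, 007.

\bibitem{BR} M.~Bertola, G.~Ruzza, Brezin--Gross--Witten tau function and isomonodromic
deformations. Commun. Number Theory Phys. {\bf 13} (2019), 827--883.

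\bibitem{DVV} R.~Dijkgraaf, H.~Verlinde, E.~Verlinde, Loop equations and Virasoro constraints in
non-perturbative two-dimensional quantum gravity. Nucl. Phys. B {\bf 348} (1991), 435--456.

\bibitem{DLYZ} B.~Dubrovin, S.-Q.~Liu, D.~Yang, Y.~Zhang, Hodge-GUE correspondence and the
discrete KdV equation. Comm. Math. Phys. {\bf 379} (2020), 461--490.

\bibitem{FP} C.~Faber, R.~Pandharipande, Hodge integrals and Gromov--Witten theory.
Invent. Math. {\bf 139} (2000), 173--199.

\bibitem{G} A.~Givental, Gromov--Witten invariants and quantization of quadratic Hamiltonians.
Mosc. Math. J. {\bf 1} (2001), 551--568.

\bibitem{K} M.~Kontsevich, Intersection theory on the moduli space of curves and the matrix Airy
function. Comm. Math. Phys. {\bf 147} (1992), 1--23.

\bibitem{LYZZ1} S.-Q.~Liu, D.~Yang, Y.~Zhang, C.~Zhou, The loop equation for special cubic Hodge
integrals. arXiv:1811.10234.

\bibitem{LYZZ2} S.-Q.~Liu, D.~Yang, Y.~Zhang, C.~Zhou, The Hodge-FVH correspondence.
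arXiv:1906.06860.

\bibitem{MMS} A.~Mironov, A.~Morozov, G.~W.~Semenoff, Unitary matrix integrals in the framework
of the generalized Kontsevich model. Internat. J. Modern Phys. A {\bf 11} (1996), 5031--5080.

\bibitem{Mum} D.~Mumford, Towards an enumerative geometry of the moduli space of curves.
In: Arithmetic and Geometry, Vol.~II, 271--328. Birkh\"auser, Boston, 1983.

\bibitem{OP} A.~Okounkov, R.~Pandharipande, The equivariant Gromov--Witten theory
of~$\mathbb P^1$. Ann. of Math. {\bf 163} (2006), 561--605.

\bibitem{W} E.~Witten, Two-dimensional gravity and intersection theory on moduli space.
Surveys in Differential Geometry {\bf 1} (1991), 243--310.

\bibitem{XY} J.~Xu, D.~Yang, Galilean symmetry of the KdV hierarchy. arXiv:2403.04631.

\bibitem{YZag} D.~Yang, D.~Zagier, Mapping partition functions. arXiv:2308.03568.

\bibitem{YZ} D.~Yang, Q.~Zhang, On the Hodge-BGW correspondence. arXiv:2112.12736.

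\end{thebibliography}

\end{document}
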